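\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{te}{Theorem}
\newtheorem{p}[te]{Proposition}
\newtheorem{lemma}[te]{Lemma}
\newcommand{\oX}{\overline{X}}
\newcommand{\cun}{\mathcal{C}^{\infty}}
\newcommand{\cunc}{\mathcal{C}^{\infty}_c}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}

\begin{document}

\title[Weyl laws on conformally cusp manifolds]{An elementary proof of
discreteness and of the Weyl law for $k$-form Laplacians on conformally cusp
manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gol\'enia and Moroianu proved that the Laplacian on $k$-forms of a conformally
cusp manifold is essentially self-adjoint, has discrete spectrum and obeys a
Weyl-type law, provided the boundary has no real cohomology in degrees $k$ and
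$k-1$. We give a short proof of the whole statement, constants included,
without the cusp pseudodifferential calculus. A homotopy formula on the
boundary yields a Hardy inequality. The theorem follows from it by cut-off
arguments, the min-max principle and Weyl's law for compact manifolds. The same
proof applies to magnetic Laplacians.
\end{abstract}
\maketitle

\section*{Introduction}

On a manifold whose ends shrink at infinity, the topology of the cross-section
can force the spectrum of the Hodge Laplacian to be discrete. Let $X$ be the
interior of a compact $n$-dimensional manifold $\oX$ with non-empty, possibly
disconnected boundary $M$, and let $x$ be a boundary-defining function. For
$p>0$, a \emph{conformally cusp metric} on $X$ is a Riemannian metric given on
a collar $(0,\varepsilon)\times M$ by
\begin{equation}\label{metric}
g_p=x^{2p}g_0,\qquad g_0=a\left(\frac{dx}{x^2}+\alpha(x)\right)^2+h(x).
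\end{equation}
Here $a$, $\alpha$ and $h$ are families of positive functions, $1$-forms and
metrics on $M$, smooth in $x\in[0,\varepsilon)$. Their values at $x=0$ are
denoted $a_0,\alpha_0,h_0$. One calls $g_0$ \emph{exact} when $a_0=1$ and
$\alpha_0$ is exact. In the variable $y=1/x$, the basic example is
\begin{equation}\label{model}
y^{-2p}(dy^2+h_0),\qquad y\to\infty.
\end{equation}
For $p>1$ these metrics are incomplete.

Our purpose is to give a simple proof of the main result of Gol\'enia and
Moroianu \cite[Theorems 1 and 3]{GM}, published as \cite[Theorem 1.2]{GM2}. We
state it in two parts. The first is proved for a larger class of metrics than
in those papers.

\begin{te}\label{thA}
Let $p>0$, and let $g$ be a smooth metric on $X$ with $C^{-1}g_p\le g\le Cg_p$
for some constant $C$, for instance $g=g_p$. Let $0\le k\le n$ be such that the
Betti numbers $b_k(M)$ and $b_{k-1}(M)$ are zero. Then the Hodge Laplacian of
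$g$ is essentially self-adjoint on $\cunc(X,\Lambda^kX)$, and its closure has
compact resolvent.
\end{te}

\begin{te}\label{thB}
Take $g=g_p$ in Theorem \ref{thA}, and let $N(\lambda)$ be the number of
eigenvalues smaller than $\lambda$. As $\lambda\to\infty$,
\begin{equation}\label{law}
N(\lambda)\sim\begin{cases}
C_1\lambda^{n/2}&\text{if $p>1/n$,}\\
C_2\lambda^{n/2}\log\lambda&\text{if $p=1/n$,}\\
C_3\lambda^{1/2p}&\text{if $p<1/n$,}
\end{cases}
\end{equation}
where $0<C_3<\infty$ and
\begin{equation}\label{c12}\begin{split}
C_1&=\binom nk\frac{\Vol(X,g_p)\Vol(S^{n-1})}{n(2\pi)^n},\\
C_2&=\binom nk\frac{\Vol(M,a_0^{1/2}dh_0)\Vol(S^{n-1})}{2(2\pi)^n}.
\end{split}\end{equation}
When $g_0$ is exact,
\begin{equation}\label{c3}
C_3=\frac{\Gamma\big(\frac{1-p}{2p}\big)}{2\sqrt\pi\,\Gamma\big(\frac1{2p}\big)}
\left(\zeta\big(\Delta^M_k,\tfrac1p-1\big)
+\zeta\big(\Delta^M_{k-1},\tfrac1p-1\big)\right).
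\end{equation}
\end{te}

Here $\Delta^M_j$ is the Laplacian on $j$-forms of $(M,h_0)$, and
$\zeta(P,z)=\Tr P^{-z/2}$, as in \cite{GM2}. For non-exact metrics, $C_3$ is
given by Eq.\ \eqref{c3gen} below.

The proof in \cite{GM,GM2} checks that the Laplacian is fully elliptic in
Melrose's cusp calculus, and then applies the results of \cite{Mo}. These
require a parametrix and complex powers inside the calculus, the meromorphic
continuation of the zeta function, and Delange's Tauberian theorem. We know of
no other proof in this generality, and the recent work \cite{Po} relies on the
same one. Our proof rests instead on the Hardy inequality
\[\Delta+1\ge c\,y^{2p},\]
which takes one integration by parts (Lemma \ref{lhardy}). Theorem \ref{thA}
follows in a few lines. The same inequality shows that cutting the end into
long slabs changes the eigenvalues by a factor close to $1$. Far out, all the
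slabs are nearly rescaled copies of a single compact cylinder, so Theorem
\ref{thB} reduces to evaluating one integral. In Section \ref{smag} the same
argument gives the magnetic counterpart of these results,
\cite[Theorem 8]{GM}.

The individual tools are known. The homotopy operator built from the Green
operator of the cross-section was used by Lott \cite[Section 2]{Lo} to study
$L^2$ cohomology of ends. Deducing essential self-adjointness from a Hardy
inequality and an Agmon-type identity is the method of Nenciu and Nenciu
\cite{NN}, and of Colin de Verdi\`ere and Truc \cite{CT}. For the
quasi-isometry invariance of discreteness, see Br\"uning and Lesch \cite{BL}.
The cutting is done by IMS localization \cite[Section 3.1]{CFKS}.

The closest elementary work is that of Morame and Truc \cite{MT}. They treat
the scalar magnetic Laplacian of the metric \eqref{model} for $1/n<p\le1$, and
also obtain a remainder estimate. They use Dirichlet--Neumann bracketing and
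separation of variables on the end, which is not available for the metric
\eqref{metric}. For the scalar Laplacian of another class of singular metrics,
three regimes like those in \eqref{law} are obtained in \cite{CDHT} by
comparison with a separable model.

The cusp calculus gives information beyond Theorems \ref{thA} and \ref{thB},
such as the domain of the closure, which we do not address. Nor do we treat the
separate results of \cite{GM} on Schr\"odinger operators and on non-empty
essential spectra.

\section{A Hardy inequality on forms}\label{shardy}

We work under the hypotheses of Theorem \ref{thA}. Norms and the codifferential
$\delta$ refer to $g$, and $C$ denotes positive constants which may change from
line to line. For $u\in\cunc(X,\Lambda^kX)$ set
\[q(u):=\langle\Delta u,u\rangle=\|du\|^2+\|\delta u\|^2.\]
The function $y=1/x$ is positive and proper on $X$. On an end
$E=(y_0,\infty)\times M$, the metric $g$ is quasi-isometric to \eqref{model}.
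Hence
\begin{equation}\label{dy}
|dy|\le Cy^p\quad\text{on $X$.}
\end{equation}
Write a $j$-form on $E$ as $u=u_1+dy\wedge u_2$, where $u_1,u_2$ are
$y$-dependent forms on $M$. Then, up to factors bounded above and below,
\begin{equation}\label{norm}
\|u\|^2\asymp\int_{y_0}^\infty y^{(2j-n)p}
\left(\|u_1(y)\|_{L^2(M)}^2+\|u_2(y)\|_{L^2(M)}^2\right)dy.
\end{equation}

\begin{lemma}\label{lhardy}
There is a constant $C_H$ such that for all $u\in\cunc(X,\Lambda^kX)$,
\begin{equation}\label{hardy}
\|y^pu\|^2\le C_H\left(q(u)+\|u\|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the Green operator of $(M,h_0)$, which vanishes on harmonic forms
and inverts $\Delta^M$ on their orthogonal complement. The operator
$K:=\delta^MG$ is bounded in $L^2$ and continuous on smooth forms. By Hodge
theory, $1-d^MK-Kd^M$ is the projection onto harmonic forms, so
$d^MK+Kd^M=1$ in degrees $k$ and $k-1$. Extend $K$ to forms on $E$ by
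\[K(u_1+dy\wedge u_2):=Ku_1-dy\wedge Ku_2.\]
It preserves $\cunc(E,\Lambda^*X)$ and commutes with $\partial_y$. Since
$du=d^Mu_1+dy\wedge(\partial_yu_1-d^Mu_2)$, the terms containing $\partial_y$
cancel in $dK+Kd$, and we get
\begin{equation}\label{homotopy}
u=dKu+Kdu\qquad\text{for every smooth $k$-form $u$ on $E$.}
\end{equation}
Moreover, $K$ acts on each slice $\{y\}\times M$ separately and lowers the
degree by one. So \eqref{norm} gives, for forms $v$ of any degree and all
$t\in\rz$,
\begin{equation}\label{gain}
\|y^{t+p}Kv\|\le C\|y^tv\|.
\end{equation}

Suppose first that $u$ is supported in $\{y>R\}\subset E$. By \eqref{dy},
\[|\delta(y^{2p}u)|\le y^{2p}\left(|\delta u|+CR^{-1}y^p|u|\right).\]
Pair \eqref{homotopy} with $y^{2p}u$, then apply \eqref{gain} to $u$ with $t=p$
and to $du$ with $t=0$:
\begin{align*}
\|y^pu\|^2&=\langle Ku,\delta(y^{2p}u)\rangle+\langle y^pKdu,y^pu\rangle\\
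&\le C\|y^pu\|\left(\|\delta u\|+R^{-1}\|y^pu\|+\|du\|\right).
\end{align*}
The constant does not depend on $R$. Fixing $R$ large, we absorb the middle
term and obtain $\|y^pu\|^2\le Cq(u)$.

For general $u$, apply this to $\chi u$, where the smooth function $\chi$ is
supported in $\{y>R\}$ and equals $1$ outside a compact set. The Leibniz rule
gives $q(\chi u)\le C(q(u)+\|u\|^2)$, and $y$ is bounded on the support of
$1-\chi$.
\end{proof}

The hypothesis on the Betti numbers will enter the rest of the argument only
through \eqref{hardy}.

\section{Proof of Theorem \ref{thA}}\label{sA}

The principal symbol of $\Delta$ is $|\xi|^2$, so
$[[\Delta,\chi],\chi]=-2|d\chi|^2$ for real $\chi\in\cunc(X)$. Applying this to
any smooth $k$-form $u$ and pairing with $u$, we get
\begin{equation}\label{ims}
q(\chi u)=\operatorname{Re}\langle\Delta u,\chi^2u\rangle
+\big\||d\chi|\,u\big\|^2.
\end{equation}

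\subsection{Essential self-adjointness}
Since $\Delta\ge0$, it suffices to show that an $L^2$ solution $u$ of
$(\Delta+1)u=0$ in the sense of distributions must vanish
\cite[Theorem X.26]{RS}. Such a solution is smooth by ellipticity. From
\eqref{hardy} and \eqref{ims},
\begin{equation}\label{agmon}
\|y^p\chi u\|^2\le C_H\left(q(\chi u)+\|\chi u\|^2\right)
=C_H\big\||d\chi|\,u\big\|^2.
\end{equation}
By mollification, this holds for all real Lipschitz functions $\chi$ with
compact support. Take $\chi=(f-\eta)_+$, where $f=\min(R^{-p},y^{-p})$ and
$\eta>0$. Then $d\chi=0$ on $\{y<R\}$. On $\{y>R\}$ we have $y^pf=1$, and
$|d\chi|\le C/R$ by \eqref{dy}. Letting $\eta\to0$ in \eqref{agmon} gives
\[\|y^pfu\|^2\le CR^{-2}\|y^pfu\|^2,\]
with $C$ independent of $R$. This norm is finite because $0<y^pf\le1$. Taking
$R$ large, we conclude that $u=0$.

\subsection{Compactness of the resolvent}
We must show that the set $B$ of those $u\in\cunc(X,\Lambda^kX)$ with
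$q(u)+\|u\|^2\le1$ is precompact in $L^2$. Let $\chi\in\cunc(X,[0,1])$ equal
$1$ on $\{y\le R\}$. By G\aa rding's inequality $\chi B$ is bounded in $H^1$,
so by Rellich's lemma it is precompact in $L^2$. By \eqref{hardy},
$\|u-\chi u\|^2\le C_HR^{-2p}$ for $u\in B$. As $R$ is arbitrary, $B$ is
precompact. \qed

\section{Proof of Theorem \ref{thB}}\label{sB}

From now on $g=g_p$. For an open set $U\subset X$, let $N(\lambda,U)$ be the
maximal dimension of a subspace of $\cunc(U,\Lambda^kX)$ whose non-zero
elements satisfy $q(u)<\lambda\|u\|^2$. By the min-max principle,
$N(\lambda,X)=N(\lambda)$. For relatively compact $U$, the number
$N(\lambda,U)$ counts the Dirichlet eigenvalues below $\lambda$, the boundary
condition being imposed on all components of the form.

We use the classical Weyl law in the following form. Let $\overline U$ be a
compact Riemannian $n$-manifold with smooth boundary. Consider a formally
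self-adjoint differential operator with principal symbol $|\xi|^2$ on a
Hermitian bundle of rank $r$ over $\overline U$. Then its Dirichlet counting
function is asymptotic to
\begin{equation}\label{weyl}
w\Vol(U)\lambda^{n/2},\qquad w:=\frac{r\Vol(S^{n-1})}{n(2\pi)^n}.
\end{equation}
This is equivalent to the leading term of the heat trace expansion, see e.g.\
\cite{BG}. In our case $r=\binom nk$.

\subsection{Slabs}
Let $Z_\ell$ be the cylinder $(0,\ell)\times M$ with the metric
\[g_\infty:=a_0(dy-\alpha_0)^2+h_0.\]
Denote by $\mu_1(\ell)\le\mu_2(\ell)\le\cdots$ its Dirichlet eigenvalues on
$k$-forms, and by $N_\ell(\mu)$ the number of those below $\mu$. We compare
$Z_\ell$ with the slabs $S_s:=(s,s+\ell)\times M\subset E$.

\begin{lemma}\label{lslab}
Fix $\ell>0$ and $\kappa>1$. Then $\mu_1(\ell)>0$, and there is $s_0$ such that
for all $s\ge s_0$ and all $\lambda>0$,
\[N_\ell(\kappa^{-1}\lambda s^{-2p})\le N(\lambda,S_s)
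\le N_\ell(\kappa\lambda s^{-2p}).\]
\end{lemma}

\begin{proof}
Identify $S_s$ with $Z_\ell$ by translation. By \eqref{metric}, the rescaled
metrics $s^{2p}g_p$ converge to $g_\infty$ in
$\mathcal C^1(\overline{Z_\ell})$ as $s\to\infty$. For a non-zero smooth
$k$-form $u$ with compact support in $Z_\ell$, let $\rho_s(u)$ and
$\rho_\infty(u)$ be its Rayleigh quotients for $s^{2p}g_p$ and for $g_\infty$.

The integrand of $q(u)$ is quadratic in $u$ and its first derivatives, with
coefficients that depend continuously on the metric and its first derivatives.
The quadratic forms of the two metrics therefore differ by at most
$o(1)\|u\|^2_{H^1}$, and the $L^2$ norms differ by a factor $1+o(1)$. By
G\aa rding's inequality for $g_\infty$,
\begin{equation}\label{ray}
|\rho_s(u)-\rho_\infty(u)|\le o(1)\,(\rho_\infty(u)+1),
\end{equation}
uniformly in $u$. On the other hand, scaling and \eqref{hardy} give
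\[\rho_s(u)=s^{-2p}\frac{q(u)}{\|u\|^2}\ge C_H^{-1}-s^{-2p}.\]
In the limit, $\rho_\infty\ge C_H^{-1}$. Thus $\mu_1(\ell)>0$, and \eqref{ray}
shows that $\rho_s/\rho_\infty\to1$ uniformly in $u$. The lemma follows from
the definition of $N(\lambda,S_s)$.
\end{proof}

\subsection{Cutting the end}
Set $X_R:=\{y<R\}\subset X$ and
\[F(\lambda)=F_{\ell,R}(\lambda):=
\frac1\ell\int_R^\infty N_\ell(\lambda y^{-2p})\,dy.\]
The integrand is non-increasing in $y$ and vanishes for large $y$.

\begin{p}\label{pcut}
Let $\kappa>1$. For all $\ell\ge\ell_0(\kappa)$, $R\ge R_0(\kappa,\ell)$ and
$\lambda\ge1$,
\begin{equation}\label{sandwich}
N(\lambda,X_R)+F(\lambda/\kappa)\le N(\lambda)\le
N(\kappa\lambda,X_{R+\ell})+\kappa F(\kappa^2\lambda).
\end{equation}
\end{p}

\begin{proof}
Take $R_0>y_0$ so that Lemma \ref{lslab} applies for $s\ge R_0$. The sets $X_R$
and $S_{R+j\ell}$, $j\ge0$, are disjoint. Hence
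\[N(\lambda)-N(\lambda,X_R)\ge
\sum_{j\ge0}N_\ell\big(\kappa^{-1}\lambda(R+j\ell)^{-2p}\big)
\ge F(\lambda/\kappa).\]

For the upper bound let $\ell\ge4$ and $L:=\ell-\sqrt\ell$. Cover $X$ by
$U_0:=X_{R+\ell}$ and $U_j:=S_{R+jL}$, $j\ge1$. Only consecutive sets meet, and
they do so over a $y$-interval of length $\sqrt\ell$. On $U_j\cap U_{j+1}$ put
$\chi_j=\cos\beta(y)$ and $\chi_{j+1}=\sin\beta(y)$, where $\beta$ rises
smoothly from $0$ to $\pi/2$, is constant near the endpoints, and satisfies
$|\beta'|\le2/\sqrt\ell$. Put $\chi_j=1$ on the rest of $U_j$. Then
$\chi_j\in\cunc(U_j)$ and, by \eqref{dy},
\[\sum_j\chi_j^2=1,\qquad\sum_j|d\chi_j|^2\le C\ell^{-1}y^{2p}.\]
Sum \eqref{ims} over $j$ and use \eqref{hardy}. For $u\in\cunc(X,\Lambda^kX)$
we get
\[\sum_jq(\chi_ju)\le q(u)+C\ell^{-1}\left(q(u)+\|u\|^2\right),\]
with $C$ independent of $\ell$ and $R$. Choose $\ell_0\ge4$ so that
$1+2C/\ell\le\kappa$ and $\ell/L\le\kappa$ for $\ell\ge\ell_0$. If
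$q(u)<\lambda\|u\|^2$ and $\lambda\ge1$, it follows that
\[\sum_jq(\chi_ju)<\kappa\lambda\sum_j\|\chi_ju\|^2.\]
So for some $j$, the form $\chi_ju$ has a non-zero projection onto the span of
the Dirichlet eigenforms of $U_j$ with eigenvalue below $\kappa\lambda$.
Together, these projections define a linear map which is injective on every
subspace occurring in the definition of $N(\lambda,X)$. Therefore
$N(\lambda)\le\sum_{j\ge0}N(\kappa\lambda,U_j)$. Finally, by Lemma \ref{lslab},
\[\sum_{j\ge1}N(\kappa\lambda,U_j)\le
\sum_{j\ge1}N_\ell\big(\kappa^2\lambda(R+jL)^{-2p}\big)
\le\frac\ell LF(\kappa^2\lambda).\qedhere\]
\end{proof}

\subsection{The three regimes}
Fix $\kappa,\ell,R$ as in Proposition \ref{pcut}. The volume of $Z_\ell$ is
$\ell V$, where $V:=\Vol(M,a_0^{1/2}dh_0)$. By \eqref{weyl} and Lemma
\ref{lslab},
\begin{equation}\label{nl}
N_\ell(\mu)\sim w\ell V\mu^{n/2}\ \text{ as $\mu\to\infty$},\qquad
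N_\ell(\mu)=0\ \text{ near $\mu=0$}.
\end{equation}
The substitution $\mu=\lambda y^{-2p}$ gives
\begin{equation}\label{F}
F(\lambda)=\frac{\lambda^{1/2p}}{2p\ell}
\int_0^{\lambda R^{-2p}}N_\ell(\mu)\,\mu^{-1-1/2p}\,d\mu.
\end{equation}
Below, limit points are taken as $\lambda\to\infty$. The contributions of $X_R$
and $X_{R+\ell}$ to \eqref{sandwich} are given by \eqref{weyl}. They are
$O(\lambda^{n/2})$, so they matter only in the first case.

\medskip\noindent\emph{The case $p>1/n$.}
By \eqref{nl} and \eqref{F},
$F(\lambda)\sim\frac{wV}{np-1}R^{1-np}\lambda^{n/2}$. Divide \eqref{sandwich}
by $\lambda^{n/2}$, let $\lambda\to\infty$ and then $R\to\infty$. The limit
points of $N(\lambda)/\lambda^{n/2}$ lie in $[C_1,\kappa^{n/2}C_1]$, where
$C_1=w\Vol(X,g_p)$. Now let $\kappa\to1$.

\medskip\noindent\emph{The case $p=1/n$.}
The integrand in \eqref{F} is asymptotic to $w\ell V/\mu$, so
$F(\lambda)\sim C_2\lambda^{n/2}\log\lambda$ with $C_2=nwV/2$. The limit points
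of $N(\lambda)/(\lambda^{n/2}\log\lambda)$ lie in
$[\kappa^{-n/2}C_2,\kappa^{n+1}C_2]$. Again let $\kappa\to1$.

\medskip\noindent\emph{The case $p<1/n$.}
The integral in \eqref{F} converges at infinity, so
$F(\lambda)\sim z_\ell\lambda^{1/2p}$ with
$z_\ell:=\ell^{-1}\sum_i\mu_i(\ell)^{-1/2p}\in(0,\infty)$. Thus for every
$\ell\ge\ell_0(\kappa)$,
\[\kappa^{-1/2p}z_\ell\le\liminf\frac{N(\lambda)}{\lambda^{1/2p}}
\le\limsup\frac{N(\lambda)}{\lambda^{1/2p}}\le\kappa^{1+1/p}z_\ell.\]
The two middle terms are finite, positive and independent of $\kappa$ and
$\ell$. Their ratio is at most $\kappa^{1+3/(2p)}$ for every $\kappa>1$, so
they have a common value $C_3$. The same inequalities then show that
\begin{equation}\label{c3gen}
C_3=\lim_{\ell\to\infty}\frac1\ell\sum_i\mu_i(\ell)^{-1/2p}.
\end{equation}
This proves \eqref{law} and \eqref{c12}.

\subsection{The constant $C_3$ for exact metrics}
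Let $p<1/n$, $a_0=1$ and $\alpha_0=d\psi$. Near $M$, replace $x$ by the
boundary-defining function $x/(1-x\psi)$, that is, $y$ by $y-\psi$. The metric
$g_p$ keeps the form \eqref{metric}, with the same $a_0,h_0$ and with
$\alpha_0=0$. So we may assume that $g_\infty=dy^2+h_0$.

The Laplacian of $Z_\ell$ now acts as $-\partial_y^2+\Delta^M$ on both
components of $u_1+dy\wedge u_2$. Its Dirichlet eigenvalues are
$\nu+(\pi m/\ell)^2$, where $m\ge1$ and $\nu>0$ runs over the eigenvalues of
$\Delta^M_k\oplus\Delta^M_{k-1}$. For each $\nu$, the Riemann sums
$\ell^{-1}\sum_{m\ge1}(\nu+(\pi m/\ell)^2)^{-1/2p}$ are bounded above by
\[\frac1\pi\int_0^\infty(\nu+\xi^2)^{-1/2p}d\xi=
\frac{\Gamma\big(\frac{1-p}{2p}\big)}{2\sqrt\pi\,\Gamma\big(\frac1{2p}\big)}\,
\nu^{-\frac12\left(\frac1p-1\right)},\]
and converge to this value as $\ell\to\infty$. The upper bound and Fatou's
lemma allow us to sum over $\nu$ in the limit. Hence \eqref{c3gen} becomes
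\eqref{c3}. \qed

\section{The magnetic Laplacian}\label{smag}

Let $A$ be a smooth complex-valued $1$-form on $X$, equal near $M$ to
$\varphi(x)\,dx/x^2+\theta(x)$. Here $\varphi$ and $\theta$ are families of
functions and of $1$-forms on $M$, smooth down to $x=0$, where they take the
values $\varphi_0$ and $\theta_0$. Set $d_A:=d+iA$, and let
$\Delta_A:=d_A^*d_A$ act on functions on $(X,g_p)$. The next result is
\cite[Theorem 8]{GM}, see also \cite[Section 4]{GM1}.

\begin{te}\label{thC}
Suppose that there is no connected component $M_0$ of $M$ on which $\varphi_0$
is constant, $\theta_0$ is closed, and $[\theta_0]$ lies in the image of
$2\pi H^1(M_0,\zz)$ in $H^1(M_0,\cz)$. Then $\Delta_A$ is essentially
self-adjoint on $\cunc(X)$ and its closure has compact resolvent. Its counting
function satisfies \eqref{law}, with $C_1,C_2$ as in \eqref{c12} for $k=0$.
\end{te}

\begin{proof}
Put $q(u):=\|d_Au\|^2$ and $A_\infty:=-\varphi_0\,dy+\theta_0$. Then
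$A-A_\infty=O(1/y)$ with respect to the product metric $dy^2+h_0$. The operator
$\Delta_A$ has principal symbol $|\xi|^2$, and its Rayleigh quotients scale
like those of $\Delta$. So once \eqref{hardy} is known, the proofs of Theorem
\ref{thA} and of \eqref{law}, \eqref{c12} apply without change, with $Z_\ell$
carrying the potential $A_\infty$.

We claim that, for the product metric and with no boundary condition,
\begin{equation}\label{poinc}
\int_{Z_1}|u|^2\le C\int_{Z_1}|d_{A_\infty}u|^2,\qquad u\in H^1(Z_1).
\end{equation}
Otherwise Rellich's lemma yields $u\ne0$ with $du=-iA_\infty u$. This function
is smooth and solves a linear differential equation along every path, so it has
no zero on some component $(0,1)\times M_0$. There $A_\infty=i\,du/u$ is closed
and has periods in $2\pi\zz$. Thus on $M_0$ the function $\varphi_0$ is
constant, and $\theta_0$ is closed with periods in $2\pi\zz$. This contradicts
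the hypothesis and proves the claim.

Translate \eqref{poinc} to $(j,j+1)\times M$. For integers $j\ge j_0$, with
$j_0$ large, we may replace $A_\infty$ by $A$ and absorb the error into the
left-hand side. Multiply by $j^{(2-n)p}$ and sum over $j\ge j_0$. By
\eqref{norm} in degrees $0$ and $1$, we get
$\int_{y>j_0}y^{2p}|u|^2dg_p\le Cq(u)$ for all $u\in\cunc(X)$. Since $y$ is
bounded on the rest of $X$, \eqref{hardy} follows.
\end{proof}

\end{document}
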